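\documentclass[onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}

\begin{document}

\title{Dipole Instability of Non-Schwarzschild Primordial Black Holes in Quadratic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic gravity has non-Schwarzschild black holes whose Arnowitt-Deser-Misner (ADM) mass $M$ is small compared with their horizon radius $r_h$. It has been proposed that such objects form the dark matter while escaping micro-lensing surveys. We test this proposal in the exact classical theory. We prove that every static, spherically symmetric, asymptotically flat black hole with $M\le r_h/4$, including those of zero and negative mass, has an exponentially growing axial dipole mode. Its e-folding time is shorter than $340\,r_h$, which is below $0.04$ s for horizons no larger than that of a $10~M_\odot$ Schwarzschild black hole. No such mode exists when $M\ge 3r_h/7$. We also show that the non-Schwarzschild black hole recently constructed rigorously by Goldstein and Jejjala is unstable. The proofs are analytic and use no approximation to the background. It follows that a stable black hole has more than half the micro-lensing optical depth of a Schwarzschild black hole of the same size, so the constraints on primordial black holes cannot be evaded in this way.
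\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Micro-lensing surveys \cite{Tisserand,Niikura} give some of the strongest limits on primordial black hole (PBH) dark matter between about $10^{-12}$ and $10~M_\odot$ (see \cite{Carr} for a review). These limits treat a PBH as a Schwarzschild black hole. Kim and Kobakhidze \cite{KK} asked whether they survive in quadratic gravity \cite{Stelle}. From a truncated two-dimensional action they obtained an approximate black hole that keeps its horizon when the ADM mass vanishes. They found its optical depth to be about six orders of magnitude below the Schwarzschild value, and its Hawking lifetime to be long. They concluded that it could make up all of the dark matter. Its stability under classical perturbations was not examined.

Black holes of small mass do occur in the exact theory. L\"u, Perkins, Pope and Stelle \cite{LPPS1,LPPS2} found numerically a non-Schwarzschild branch that crosses the Schwarzschild family at $mr_h\simeq0.876$, where $m$ is the mass of the spin-2 ghost. The ADM mass decreases along this branch and becomes negative at $mr_h\simeq1.143$. Goldstein and Jejjala \cite{GJ} have given a computer-assisted proof that the solution with $mr_h=1$ exists.

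Earlier results on the stability of this branch rest on numerical calculations. Held and Zhang \cite{HZ} found it to be radially unstable below the crossing point and radially stable above it. Antoniou, Gualtieri and Pani \cite{AGP} found evidence for stability under axial perturbations, but restricted their study to multipoles $\ell\ge2$. Most recently, Lai, Piao and Zhang \cite{LPZ} reported growing polar quadrupole quasibound states on both sides of the crossing point. We know of no proof of instability for any non-Schwarzschild black hole, and of no study of the axial dipole on these backgrounds.

In this paper we show that the axial dipole is unstable whenever the mass is small enough to hide the black hole from lensing. We use $G=c=1$. The class of black holes considered is defined in Sec.~\ref{sec2}.

\medskip
\noindent\textbf{Theorem.} \emph{Consider a static, spherically symmetric, asymptotically flat black hole of tachyon-free quadratic gravity, with ADM mass $M$ and horizon radius $r_h$.}
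\begin{enumerate}
\item[(i)] \emph{If $M\le r_h/4$, it has an axial $\ell=1$ mode that is regular on the future horizon, decays exponentially at infinity, and grows as $e^{\sigma t}$ with}
\begin{equation}
\sigma>\frac{m^2r_h}{200}>\frac{1}{340\,r_h}~.\label{rate}
\end{equation}
\item[(ii)] \emph{If $M\ge 3r_h/7$, it has no growing axial $\ell=1$ mode.}
\item[(iii)] \emph{The black hole of Ref.~\cite{GJ}, which has $M\simeq0.276\,r_h$, also has a growing axial $\ell=1$ mode.}
\item[(iv)] \emph{Every non-Schwarzschild black hole with $mr_h\ge2$ has $M<0$, and is therefore unstable by (i).}
\end{enumerate}

According to the published numerical mass curve \cite{LPPS1,AGP}, part (i) covers roughly the upper half of the interval $0.876<mr_h<1.143$ and the whole branch beyond it. The proof does not use this curve. It applies to every solution, whether or not it lies on the known branch.

Section \ref{sec2} puts the static field equations in first-order form, and Sec.~\ref{sec3} derives bounds on the mass and size of their solutions. In Sec.~\ref{sec4} we reduce the axial dipole to one Schr\"odinger equation and establish the instability. Section \ref{sec5} treats micro-lensing and Sec.~\ref{sec6} concludes. Three appendices contain the longer steps of the proofs.

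\section{Static black holes in quadratic gravity}\label{sec2}

With signature $(-+++)$ and up to the Gauss-Bonnet term, the action is
\begin{equation}
S=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[R-\frac{C^2}{2m^2}+\frac{R^2}{6m_0^2}\right],\label{action}
\end{equation}
where $C^2$ is the square of the Weyl tensor. As in \cite{KK} we exclude tachyons, so $m^2>0$ and $0<m_0^2\le\infty$. By a black hole we mean a vacuum solution
\begin{equation}
ds^2=-h\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2
\end{equation}
in which $f$ and $h$ are smooth on $[r_h,\infty)$, positive for $r>r_h$, and have simple zeros at $r_h$. We require $f,h=1-2M/r+O(r^{-1-\epsilon})$ for some $\epsilon>0$, and that this estimate can be differentiated three times.

The trace equation $\Box R=m_0^2R$ forces $R=0$ on any such solution \cite{Nelson,LPPS1}. The $R^2$ term then drops out of the field equations. In particular, without the Weyl term the only black hole would be Schwarzschild. From now on we set $m=1$, except in final results.

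Following Podolsk\'y, \v Svarc, Pravda and Pravdov\'a \cite{PSPP}, we write the metric as conformal to a product,
\begin{equation}
ds^2=r^2\left[-F\,dt^2+\frac{dx^2}{F}+d\Omega^2\right],\qquad F=\frac{h}{r^2},\qquad dx=\frac{N\,dr}{r^2},\qquad N=\sqrt{h/f}~.
\end{equation}
A prime denotes $d/dx$. Define $\psi=(2-F'')/6$, which determines the Weyl curvature through $C^2=12\psi^2/r^4$. The exact field equations of \cite{PSPP} are then
\begin{align}
(Fr')'&=\psi r~,\label{E1}\\
\psi''&=rr''-2r'^2~,\label{E2}\\
F'\psi'+3\psi^2-2\psi&=rr'F'+3Fr'^2-r^2~.\label{E3}
\end{align}

Let a dot denote $r\,d/dr$, and put $s=r'/r=r/N$, so that $f=Fs^2$. We introduce
\begin{equation}
\mu=r\psi,\qquad \eta=-\frac{d\mu}{dr},\qquad q=\psi-1+f,\qquad b=\frac{F\psi''}{r^2},\qquad p=q-b~.
\end{equation}
For Schwarzschild, $\mu=2M$ and the other four quantities vanish. In general $p=r^2G^r{}_r$ and $q=-r^2G^\theta{}_\theta$. We also use the abbreviations
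\begin{equation}
k=sF',\qquad a=r^2+\psi+\eta,\qquad \Phi=r^2-2\psi,\qquad \omega=2q-\eta~.
\end{equation}

Equation (\ref{E2}) says that $\dot s/s=1+b/f$, and Eq.~(\ref{E1}) then gives $k=\psi-2f-b$. Since $\dot F/F=k/f$, we obtain
\begin{equation}
\dot N=-\frac{Nb}{f},\qquad \dot f=\psi+b,\qquad \dot\psi=-\psi-\eta,\qquad \dot q=b-\eta,\qquad \dot\eta=-\frac{ab}{f}~.\label{flow}
\end{equation}
The last relation comes from differentiating $\psi'=-s(\psi+\eta)$. The right-hand side of (\ref{E3}) equals $r^2p$, and the derivative of its left-hand side is $F'\psi''$. This gives the first of the following equations, and the second follows from $b=q-p$:
\begin{equation}
(r^2p)^{\displaystyle\cdot}=\frac{r^2kb}{f},\qquad \Big(\frac{hb}{r}\Big)^{\displaystyle\cdot}=\frac{h\omega}{r}~.\label{flow2}
\end{equation}
Equation (\ref{E3}) itself becomes an algebraic constraint, which we need in three equivalent forms:
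\begin{align}
\Phi p&=3\psi b-k\eta~,\label{C1}\\
\Phi q&=ab-(\psi-2f)\eta~,\label{C2}\\
\Phi\omega&=2ab-(r^2-4f)\eta~.\label{C3}
\end{align}
Finally, $\dot\Phi=2a$, and (\ref{E2}) gives $(2sa)'=\Phi''=6r'^2>0$. Hence $a$ changes sign at most once, from negative to positive.

At the horizon $f=b=0$, and the equations give
\begin{equation}
\psi_h=\dot f(r_h)>0,\qquad p_h=q_h=\psi_h-1,\qquad \eta_h=-\frac{q_h\Phi_h}{\psi_h}=2q_h-\frac{q_hr_h^2}{\psi_h},\qquad a_h=3\psi_h+\frac{\Phi_h}{\psi_h}~.\label{hor}
\end{equation}
At infinity $N\to1$ and $\mu\to2M$, while $b$, $q$ and $\eta$ are $O(r^{-1-\epsilon})$. The constraint (\ref{C1}) then shows that $r^2p\to0$.

The metric of Ref.~\cite{KK}, $f=h=1-2M/r-\delta/r^2$, has $r^2p=\delta$. For $\delta\ne0$ it is therefore not a solution, even at large distances. The proposal of \cite{KK} has to be tested on the exact solutions.

\section{Mass and size of non-Schwarzschild black holes}\label{sec3}

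Our estimates rest on the following property of the field equations, proved in Appendix \ref{appA}.

\medskip
\noindent\textbf{Lemma.} \emph{If $q_h=0$, the black hole is Schwarzschild. Otherwise $\Phi_h<0$, and $b$, $p$ and $\eta$ have the strict sign of $q_h$ at every $r>r_h$.}
\medskip

The temperature is $N_h\psi_h/4\pi r_h$. By the Lemma and (\ref{flow}), it exceeds the Schwarzschild value $1/4\pi r_h$ exactly when $q_h>0$. We call a black hole hot if $q_h>0$ and cold if $q_h<0$, in line with the numerical classification of \cite{BS}.

To connect the horizon with infinity, define
\begin{equation}
\zeta=\frac{(r^2+\psi)q+2f\eta}{r}~.
\end{equation}
Equations (\ref{flow}) and (\ref{C2}) give $d\zeta/dr=-\eta(1+p/r^2)$. Since $\zeta\to0$ at infinity,
\begin{equation}
\zeta=\mu-2M+j,\qquad j(r)=\int_r^\infty\frac{\eta p}{r^2}\,dr\ge0~.\label{zeta}
\end{equation}
At the horizon this reads
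\begin{equation}
\psi_hq_h=r_h(r_h-2M)+r_hj_h~.\label{mass}
\end{equation}
In particular, every black hole with $2M<r_h$ is hot.

Consider a hot black hole. By (\ref{hor}) we have $a_h>0$, so $a>0$ everywhere. Thus $\mu$, $\eta$ and $N$ decrease outwards, and $N>1$. Also $q/r$ decreases, because $\dot q=b-\eta<q$. With $u=r/r_h$, the bound $\eta\le\eta_h<2q_h$ gives
\begin{equation}
\frac{\mu}{r_h}\ \ge\ \psi_h-\eta_h(u-1)\ \ge\ 1+q_h(3-2u)~.\label{mulow}
\end{equation}

A hot black hole cannot be small. The function $\Phi$ increases from a negative value and vanishes at some radius $r_*$. At that radius (\ref{C3}) gives $f_*<r_*^2/4=\psi_*/2$. On the other hand, $df/dr>\mu/r^2\ge\mu_*/r^2$ for $r_h<r<r_*$, so $f_*>\psi_*(r_*/r_h-1)$. Therefore $r_*<3r_h/2$. Using $r_*^3=2\mu_*$ and (\ref{mulow}), we find
\begin{equation}
\frac{27}{8}\,r_h^2>2\psi_h-\eta_h=2+\frac{q_hr_h^2}{\psi_h},\qquad\text{so that}\qquad m^2r_h^2>\frac{16}{27}~.\label{small}
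\end{equation}
If in addition $M\le r_h/4$, then (\ref{mass}) gives $r_h^2\le2\psi_hq_h$. Combined with (\ref{small}), this yields $27q_h+19q_h^2>8$. Hence
\begin{equation}
M\le r_h/4\quad\Longrightarrow\quad q_h>\tfrac14,\qquad \psi_h>\tfrac54,\qquad q_h/\psi_h>\tfrac15~.\label{quarter}
\end{equation}

A hot black hole with $M\ge0$ cannot be large either. In this case $\mu>0$ everywhere, so $f$ increases to $1$. Integrating $df/dr>\mu/r^2$ up to $2r_h$ with (\ref{mulow}) gives
\begin{equation}
1>\tfrac12\psi_h-\big(\ln2-\tfrac12\big)\eta_h>\tfrac12\psi_h-\tfrac15\eta_h~.
\end{equation}
Put $w=r_h^2/\psi_h$, which is below $2$ because $\Phi_h<0$. The last inequality says that $q_h<5/(1+2w)$, so $r_h^2=w(1+q_h)<4$. A cold black hole has $r_h^2<2\psi_h<2$. Thus a non-Schwarzschild black hole with $mr_h\ge2$ has negative mass, as stated in part (iv).

\section{Dipole instability of non-Schwarzschild black holes}\label{sec4}

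Up to a rotation, the general axial $\ell=1$ perturbation is the linearisation of
\begin{equation}
ds^2=r^2\left[-F\,dt^2+\frac{dx^2}{F}+d\theta^2+\sin^2\theta\,(d\varphi+A)^2\right],\label{pert}
\end{equation}
where $A$ is a one-form on the $(t,x)$ plane. Its gauge-invariant content is the function $\chi$ defined by $dA=\chi\,dt\wedge dx$. By symmetry, these perturbations decouple from all others. Appendix \ref{appB} shows that their quadratic action is
\begin{equation}
S^{(2)}=\frac1{12}\int dt\,dx\,\left[(\nabla\chi)^2+W\chi^2\right],\qquad W=r^2+6-8\psi~.\label{S2}
\end{equation}
Here and below $\nabla$ and $\Box$ refer to the metric $-Fdt^2+dx^2/F$.

Varying $A$ shows that $(\Box-W)\chi$ is constant. The constant is stationary and does not affect growing modes, so we set it to zero. In terms of the tortoise coordinate, $d\rho=dx/F=N\,dr/h$, we obtain
\begin{equation}
-\partial_t^2\chi+\partial_\rho^2\chi=V\chi,\qquad V=h\left(m^2+\frac{6-8\psi}{r^2}\right).\label{master}
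\end{equation}
For $\psi=2M/r$ this is the known axial dipole equation for a massive graviton on Schwarzschild \cite{BCP}. Equation (\ref{master}) holds exactly on all the backgrounds of Sec.~\ref{sec2}.

The potential is bounded. It tends to $0$ exponentially as $\rho\to-\infty$, and to $m^2$ as $\rho\to+\infty$. The negative spectrum of $-\partial_\rho^2+V$ therefore consists of eigenvalues $-\sigma^2$, and these correspond to the growing modes. Such a mode decays exponentially at infinity. Near the horizon it equals $e^{\sigma(t+\rho)}$ times a smooth function of $r$. In ingoing coordinates we may take $A=\sigma^{-1}\chi\,dx$, so the metric perturbation is regular on the future horizon. The mode is not pure gauge, since $\chi\cos\theta$ is proportional to a magnetic component of the Weyl tensor.

By the variational principle, there is a mode growing faster than $e^{\sigma t}$ whenever
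\begin{equation}
Q_\sigma[\chi]=\int\left[\chi_\rho^2+(V+\sigma^2)\chi^2\right]d\rho
\end{equation}
is negative for some $\chi\in H^1(\mathbb R)$. We use the standard substitution $\chi=Uv$, where $U$ is a background function. Integration by parts gives
\begin{equation}
Q_\sigma[Uv]=\int U^2\left(v_\rho^2+\sigma^2v^2\right)d\rho-\int v^2\,U\,(\Box-W)U\,dx~.\label{jacobi}
\end{equation}

The useful choice is $U=\psi^2$. From Sec.~\ref{sec2} we have $\Box\psi=r^2q+2\psi-3\psi^2$ and $F\psi'^2=f(\psi+\eta)^2$. Therefore
\begin{align}
(\Box-W)\psi^2&=2\psi\left[(r^2+\psi)q+2f\eta\right]-r^2\psi^2+2f\eta^2\nonumber\\
&=\mu\,(2\zeta-\mu)+2f\eta^2\nonumber\\
&=\mu\,(\mu-4M)+2\mu j+2f\eta^2~,\label{key}
\end{align}
where the last line uses (\ref{zeta}). This identity brings the ADM mass into the local stability problem. When $M<0$, the function $\psi$ changes sign once, and we use only the region where it is positive. We therefore take $U=\psi_+^2$ with $\psi_+=\max(\psi,0)$. No boundary term arises at the zero of $\psi$, because $U$ and $U_\rho$ vanish there. None arises at infinity, because $U=O(r^{-2})$.

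For $M\le0$ the instability is now immediate. The right-hand side of (\ref{key}) is positive wherever $\psi>0$, so the last integral in (\ref{jacobi}) is positive. The first can be made arbitrarily small by taking $\sigma=0$ and letting $v$ fall slowly from $1$ to $0$ towards the horizon.

For $0<M\le r_h/4$, the term $\mu(\mu-4M)$ is positive near the horizon and negative far away. Appendix \ref{appC} uses (\ref{mulow}) and (\ref{quarter}) to show that the positive part dominates. More precisely, it shows that $Q_\sigma<0$ for $\sigma=m^2r_h/200$ whenever $M\le r_h/4$. Together with (\ref{small}), this proves part (i). The same appendix proves part (iii).

To prove part (ii), take $U=r^{-2}$. Equation (\ref{E1}) gives
\begin{equation}
(\Box-W)\,r^{-2}=-1+\frac{6q}{r^2}~.
\end{equation}
If $6q\le r^2$ everywhere, then (\ref{jacobi}) shows that $Q_0\ge0$ on compactly supported functions, and there is no growing mode. This covers Schwarzschild and all cold black holes, since they have $q\le0$. For a hot black hole $p/r^2<q/r^2\le q_h/r_h^2$, so it is enough to have $6q_h\le r_h^2$. The same inequality gives $j_h\le q_h(\mu_h-2M)/r_h^2$. Inserting this in (\ref{mass}), we obtain
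\begin{equation}
2Mq_h\le r_h^2\,(r_h-2M)~.
\end{equation}
For $M\ge3r_h/7$ this implies $6q_h\le r_h^2$, which proves part (ii).

\section{Micro-lensing of stable black holes}\label{sec5}

Micro-lensing probes impact parameters $r_0$ much larger than the black hole. As in \cite{KK}, we work to leading order in $1/r_0$. The asymptotic form of the metric then fixes the deflection angle and, for $M>0$, the Einstein angle:
\begin{equation}
\Delta\varphi=\frac{4M}{r_0},\qquad \theta^2=4M\,\frac{D_S-D_L}{D_SD_L}~.
\end{equation}
Here $D_L$ and $D_S$ are the distances to the lens and the source. At a given number density of lenses, the optical depth $\tau$ is proportional to $\theta^2$, and hence to $M$.

Reference \cite{KK} measures a PBH by its Misner-Sharp mass at the horizon, $M_{bh}=r_h/2$. It compares $\tau$ with the optical depth $\tau_E$ of Schwarzschild lenses that have the same $M_{bh}$ and the same abundance. By part (i) of the Theorem, every black hole without a growing axial dipole mode obeys
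\begin{equation}
\frac{\tau}{\tau_E}=\frac{2M}{r_h}>\frac12~.\label{depth}
\end{equation}
The suppression $\tau/\tau_E\sim10^{-6}$ found in \cite{KK} is therefore impossible for a stable black hole. If the abundance is instead measured by the ADM mass, which governs galactic dynamics, there is no suppression at all.

Conversely, a black hole with $\tau/\tau_E\le1/2$, or with $M\le0$, is unstable. By (\ref{rate}) its e-folding time satisfies
\begin{equation}
\sigma^{-1}<3.4~\mathrm{ms}\times\frac{M_{bh}}{M_\odot}~.
\end{equation}
For $M_{bh}\le10~M_\odot$ this is less than $0.04$ s, whatever the values of $m$ and $m_0$. The lifetime of the static solution is then set by the classical instability, and Hawking evaporation plays no role.

\section{Conclusion}\label{sec6}

We have proved that every static, spherically symmetric, asymptotically flat black hole of quadratic gravity with $M\le r_h/4$ is linearly unstable, with the explicit growth rate (\ref{rate}). This includes the zero-mass black hole and all black holes of negative mass. The unstable mode is an axial dipole, so it appears neither in the radial sector nor among the axial multipoles $\ell\ge2$ studied before. Schwarzschild is the only solution in this class that can be stable when $r_h\ge2/m$. Any stable solution obeys the lensing bound (\ref{depth}), so the scenario of \cite{KK} cannot be realised with the static spherical black holes of the theory.

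We have not located the exact onset of the instability between $M=r_h/4$ and $M=3r_h/7$. Part (ii) concerns only the axial dipole, so it is compatible with the radial and polar instabilities reported in \cite{HZ,LPZ}. Our analysis is linear and does not determine the end state. Whether rotation can stabilise a black hole of small mass also remains open.

\appendix

\section{Signs of the non-Schwarzschild terms}\label{appA}

We prove the Lemma. Equations (\ref{flow}) and (\ref{flow2}) form a linear system for $(b,-\eta,\omega)$, with coefficients fixed by the solution:
\begin{equation}
\dot b=-\Big(1+\frac kf\Big)b+\omega,\qquad -\dot\eta=\frac af\,b,\qquad \dot\omega=\Big(2+\frac af\Big)b-2\eta~.\label{lin}
\end{equation}

If $q_h=0$, then $\eta_h=\omega_h=0$. Integrating the second equation of (\ref{flow2}) from the horizon bounds $|b|/f$ by a constant times $\sup|\omega|$ on any bounded interval starting at $r_h$. Gronwall's inequality then gives $b=\eta=\omega=0$. Hence $q=0$, $N=1$ and $\mu=2M$, which is the Schwarzschild solution.

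Now let $q_h\neq0$ and put $\varepsilon=\operatorname{sgn}q_h$. We will use the following fact repeatedly.

\medskip
\noindent(T) \emph{At a radius $r>r_h$ where $a\ge0$, the numbers $b$, $-\eta$, $\omega$ are neither all non-negative nor all non-positive.}
\medskip

Beyond such a radius $a>0$, so the off-diagonal coefficients of (\ref{lin}) are non-negative. A common sign of the three functions would therefore persist. Then $|\eta|$ would be non-decreasing, and since $\eta\to0$ it would vanish. By (\ref{lin}), $b$ and $\omega$ would vanish too. Uniqueness for (\ref{lin}) would then make all three vanish for every $r>r_h$, contradicting $q_h\ne0$. This proves (T).

By (\ref{hor}), $\omega_h=q_hr_h^2/\psi_h$. Thus $\varepsilon p$ and $\varepsilon\omega$ are positive just outside the horizon, and by (\ref{flow2}) so is $\varepsilon b$. Suppose that $\Phi_h\ge0$. Then $a_h>0$ and $\varepsilon\eta_h\le0$, so $\varepsilon\eta<0$ just outside the horizon. This contradicts (T). Hence $\Phi_h<0$ and $\varepsilon\eta_h>0$.

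Let $(r_h,r_1)$ be the maximal interval on which $\varepsilon b>0$ and $\varepsilon\eta>0$. We show that $\varepsilon p>0$ on it, and then that $r_1=\infty$.

\emph{Step 1: $\varepsilon p>0$ on $(r_h,r_1)$.} At a first zero $r_p$ of $p$, Eq.~(\ref{flow2}) requires $k\le0$. Then (\ref{C1}) gives $\psi\le0$. This is impossible for $\varepsilon=-1$, because $\mu$ then increases from $\mu_h>0$.

For $\varepsilon=+1$ we have $a>0$ everywhere by (\ref{hor}), and $\mu$ decreases. From $r_p$ up to $r_1$ we therefore have $\psi<0$, $\Phi>0$ and $k=\psi-2f-b<0$. So $r^2p$ is negative and decreasing there. Since $r^2p\to0$ at infinity, $r_1$ must be finite. If $b(r_1)=0$, then (\ref{C1}) gives $\Phi p=-k\eta\ge0$, which is false. Hence $b>0$ and $\eta=0$ at $r_1$. Then (\ref{C2}) gives $\omega=2q>0$, contradicting (T).

\emph{Step 2: $r_1$ cannot be finite with $a(r_1)\ge0$.} If $b(r_1)=0$, then $\varepsilon\omega=\varepsilon\dot b\le0$ and $\varepsilon\eta\ge0$ at $r_1$. If $\eta(r_1)=0$, then $\varepsilon b\ge0$ and $\varepsilon\omega=2\varepsilon(p+b)\ge0$ by Step 1. Both cases contradict (T).

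\emph{Step 3: $r_1$ cannot be finite with $a(r_1)<0$.} This case requires $\varepsilon=-1$. Let $r_a>r_1$ be the zero of $a$, which exists because $a\to\infty$. On $[r_h,r_a]$ the function $\Phi$ decreases. There we therefore have $\Phi<0$, $\psi>0$ and $\eta=a-r^2-\psi<0$. It follows that $b(r_1)=0$ and $\omega(r_1)\ge0$, and (\ref{C3}) gives $4f\ge r^2$ at $r_1$. Moreover $\omega>0$ just beyond $r_1$, because $\omega(r_1)=0$ would imply $\dot\omega(r_1)=-2\eta>0$.

Suppose that $\omega$ has a first zero $r_2$ in $(r_1,r_a]$. On $(r_1,r_2]$ we have $b>0$ by (\ref{flow2}), so $q$ increases. Since $q(r_2)=\eta(r_2)/2<0$, it is negative throughout. Equation (\ref{C2}) now gives $\psi>2f$, whence
\begin{equation}
(f/r^2)^{\displaystyle\cdot}=(\psi-2f+b)/r^2>0~.
\end{equation}
Thus $4f>r^2$ at $r_2$. The right-hand side of (\ref{C3}) is then negative at $r_2$, while the left-hand side vanishes. So there is no such zero. Consequently $b$, $-\eta$ and $\omega$ are all positive at $r_a$, contradicting (T).

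Hence $r_1=\infty$, and the Lemma is proved.

\section{Curvature of the perturbed metric}\label{appB}

Let $\hat g$ be the metric in square brackets in (\ref{pert}). Its two-dimensional base has Gaussian curvature $K=-F''/2=3\psi-1$. We first take the base to be Riemannian, with orthonormal frame $e^1,e^2$ and $dA=\chi\,e^1\wedge e^2$. Put $e^3=d\theta$, $e^4=\sin\theta\,(d\varphi+A)$ and $\lambda=\frac12\chi\sin\theta$. The Cartan equations give the independent non-zero components
\begin{align}
&\hat R_{1212}=K-3\lambda^2,\qquad \hat R_{3434}=1,\qquad \hat R_{1414}=\hat R_{2424}=\lambda^2,\nonumber\\
&\hat R_{12i4}=-\nabla_i\lambda\quad(i=1,2),\qquad \hat R_{1234}=2\hat R_{1324}=-2\hat R_{1423}=-\chi\cos\theta~.
\end{align}
From these,
\begin{equation}
\hat R=6\psi-2\lambda^2,\qquad \hat C^2=12\big(\psi-\tfrac43\lambda^2\big)^2+12\chi^2\cos^2\theta+4(\nabla\lambda)^2~.
\end{equation}
For a Lorentzian base, the contraction of two volume forms changes sign, and so does every product of two factors of $\chi$. To quadratic order we obtain
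\begin{equation}
\hat R=6\psi+\tfrac12\chi^2\sin^2\theta,\qquad
\hat C^2=12\psi^2+\left[8\psi\chi^2-(\nabla\chi)^2\right]\sin^2\theta-12\chi^2\cos^2\theta~.
\end{equation}

The Weyl action is conformally invariant. Up to a divergence, $\sqrt{-g}\,R=\sqrt{-\hat g}\,[r^2\hat R+6(\nabla r)^2]$, and neither $\sqrt{-\hat g}$ nor $(\nabla r)^2$ depends on $A$. The $R^2$ term is of order $\chi^4$, because $R=0$ on the background. The angular averages $\langle\sin^2\theta\rangle=2/3$ and $\langle\cos^2\theta\rangle=1/3$ then turn (\ref{action}) into (\ref{S2}). The terms of order $A^2$ in the metric (\ref{pert}) do not affect the linearised equations, because the background is a solution.

\section{Evaluation of the growth rate}\label{appC}

We use an elementary inequality twice. Let $g$ change sign once, from positive to negative, at $u_0$, and let $n\ge0$ be non-increasing. Then $[n(u)-n(u_0)]\,g(u)\ge0$, so
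\begin{equation}
\int n\,g\,u^{-4}du\ \ge\ n(u_0)\int g\,u^{-4}du~.\label{cross}
\end{equation}

\emph{Part (i).} Let $M\le r_h/4$, so that the black hole is hot. In (\ref{jacobi}) take
\begin{equation}
U=\psi_+^2,\qquad \sigma=\frac{r_h}{200},\qquad v=\min\big(1,e^{\sigma(\rho-\rho_c)}\big),
\end{equation}
where $\rho_c$ corresponds to $u=u_c=1.01$. Write $\mu_+=r\psi_+$. Equation (\ref{key}) and $4M\le r_h$ give
\begin{equation}
U(\Box-W)U\,dx\ \ge\ \mu_+^3(\mu-r_h)\,\frac{N\,dr}{r^4}~.\label{source}
\end{equation}

For $u<u_c$, the bound (\ref{mulow}) shows that (\ref{source}) is positive. Since $0<\psi\le\psi_h$ there, this region contributes at most $\sigma\psi_h^4$ to $Q_\sigma$.

For $u>u_c$ we have $v=1$, and only the interval where $\psi>0$ contributes. On that interval $f$ increases, and $h\ge f$. Using $df/dr>\mu/r^2$, (\ref{mulow}) and $\psi_h>r_h^2/2$, we get
\begin{equation}
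h\ \ge\ f(u_c)\ \ge\ 0.98\,\psi_h\,(1-1/u_c)\ >\ 0.0048\,r_h^2~,
\end{equation}
so $\sigma^2/h<1/190$. Since $\mu\le\mu_h=r_h\psi_h$, it follows that $\sigma^2U^2d\rho\le r_h\psi_h^4Nu^{-4}du/190$.

We next bound (\ref{source}) from below. For $u\le3/2$, Eqs.~(\ref{mulow}) and (\ref{quarter}) give $\mu\ge\mu_h(3-2u)$ and $\mu-r_h\ge\mu_h(3-2u)/5$. For all $u$ we have $\mu_+^3(\mu-r_h)\ge-27r_h^4/256$, and $r_h<4\mu_h/5$ by (\ref{quarter}). Hence
\begin{equation}
\frac{\mu_+^3(\mu-r_h)}{\mu_h^4}\ \ge\ g_0(u)=\begin{cases}(3-2u)^4/5~,&u\le3/2~,\\[2pt] -27/625~,&u>3/2~.\end{cases}
\end{equation}
Collecting the terms, we find
\begin{equation}
Q_\sigma\le r_h\psi_h^4\left[\frac1{200}-\int_{u_c}^\infty N\Big(g_0-\frac1{190}\Big)\frac{du}{u^4}\right].\label{Qfinal}
\end{equation}
Substitute $y=3/u-2$, for which $|du|=\frac13u^2|dy|\ge\frac13|dy|$ and $y(u_c)>0.97$. This gives
\begin{equation}
\int_{u_c}^\infty\Big(g_0-\frac1{190}\Big)\frac{du}{u^4}\ >\ \frac{0.97^5}{75}-\frac{8}{1875}-\frac1{570}\ >\ 0.0114-0.0043-0.0018\ >\ \frac1{200}~.
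\end{equation}
The integrand changes sign once, and $N$ is decreasing and larger than $1$. By (\ref{cross}), the integral in (\ref{Qfinal}) also exceeds $1/200$. Thus $Q_\sigma<0$, as required.

\emph{Part (iii).} Theorem 3.4 of \cite{GJ} establishes a black hole of the class considered here, with $mr_h=1$ and with a Bach parameter between $0.3633$ and $0.3634$. That parameter equals $r_h\,(df/dr)_h-1$, which is our $q_h$. The black hole is therefore hot.

In (\ref{jacobi}) take $\sigma=0$, $U=\psi_+^2$ and $v=\min(1,e^{\alpha\rho})$, and let $\alpha\to0^+$. The first integral tends to zero. By the second line of (\ref{key}), it is then enough to show that
\begin{equation}
\int_1^\infty\mu_+^3N\,(2\zeta-\mu)\,\frac{dr}{r^4}>0~.\label{crit}
\end{equation}
We have $d(2\zeta-\mu)/dr=-\eta(1+2p/r^2)$, with $\eta\le\eta_h$ and $p\le q\le q_hr$. Hence
\begin{equation}
2\zeta-\mu\ \ge\ L(r)=2\zeta_h-\psi_h-\eta_h(r-1)-2\eta_hq_h\ln r~.
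\end{equation}
For $r_h=1$, the horizon values are $2\zeta_h-\psi_h=2q_h^2+3q_h-1>0.353$ and $\eta_h=q_h(1+2q_h)/(1+q_h)<0.461$. Therefore
\begin{equation}
3\int_1^\infty L\,\frac{dr}{r^4}=2\zeta_h-\psi_h-\eta_h\Big(\frac12+\frac{2q_h}{3}\Big)>0.353-0.343>0~.
\end{equation}
The function $L$ is decreasing. The weight $\mu_+^3N$ is decreasing too, and it is positive because $\mu>2M>0$ for this solution. Inequality (\ref{cross}) now gives (\ref{crit}), which completes the proof.

\end{document}
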